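\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Palindromic trigonometric polynomials and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey, Farmer, and Imamo\u{g}lu proved that a random cosine polynomial
with arbitrary iid coefficients has, on average, at least as many real
zeros as nonreal ones. We give a short proof with no exceptional cases.
A cosine polynomial and its reverse determine two loops on the unit
circle whose product is $z^{2K}$, and every turn of either loop
produces a real zero.
\end{abstract}

\maketitle

\section{Introduction}

By a random cosine polynomial we mean a finite sum
$\sum a_k\cos(kx)$ with real random coefficients. We count its
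\emph{distinct} zeros in $[0,2\pi)$, so our lower bounds also hold
when zeros are counted with multiplicity. Expected values are
conditional on the polynomial not vanishing identically, an event
which is assumed to have positive probability.

Our aim is a short proof of the following theorem of Conrey, Farmer,
and Imamo\u{g}lu~\cite{CFI}.

\begin{theorem}\label{thm:iid}
Let $0\le L\le M$. If $a_L,\ldots,a_M$ are iid real random variables, then
\begin{equation}
C(x)=\sum_{k=L}^M a_k\cos(kx)
\end{equation}
has on average at least $L+M$ zeros in $[0,2\pi)$.
\end{theorem}

Since $C$ has at most $2M$ complex zeros per period, the expected
proportion of real zeros is at least one-half. For centered Gaussian
coefficients and $L=0$ the proportion tends to $1/\sqrt3$, by work of
Dunnage~\cite{D}. For general coefficients $L+M$ cannot be improved.
The example in~\cite{CFI} takes $a_k\in\{0,1\}$ and lets the
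probability of a~$1$ tend to zero. In the limit $C(x)=\cos(kx)$, with
$k$ uniform on $\{L,\ldots,M\}$, and this has $2k$ zeros.

Only one symmetry of the coefficients matters, as the second theorem
of~\cite{CFI} shows. We omit the hypothesis of independence, which is
stated there but not used.

\begin{theorem}\label{thm:pal}
If the real random vectors $(a_0,\ldots,a_K)$ and $(a_K,\ldots,a_0)$
are equal in distribution, then $\sum_{k=0}^K a_k\cos(kx)$ has on
average at least $K$ zeros in $[0,2\pi)$.
\end{theorem}

Theorem~\ref{thm:iid} is the case where $K=L+M$ and $a_k=0$ for
$k\notin[L,M]$, because $k\mapsto K-k$ then permutes $L,\ldots,M$.

Behind these theorems is a deterministic inequality from~\cite{CFI},
stated below as Proposition~\ref{prop:main}. An earlier form of it is
due to Borwein, Erd\'elyi, Ferguson, and
Lockhart~\cite[Theorem~2]{BEFL}. We keep the reduction to that
inequality and replace its proof. There are two existing methods to
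compare with ours.

The proof in~\cite{CFI} passes to a self-reciprocal polynomial,
samples it at the $2K$th roots of unity, and compares the sign changes
of two sequences. Vanishing samples need an additional argument. For
example, under the definition in the arXiv version of that paper the
coefficients $(0,1,0)$ give four sign changes, although $\cos x$ has
only two zeros. (This can be repaired by giving such sign changes half
weight.)

The other method bounds the number of zeros of
$\operatorname{Re} f(e^{ix})$ by counting the roots of the polynomial
$f$ in the unit disc. This uses Rouch\'e's theorem or the argument
principle, together with a limiting argument for roots on the circle;
see \cite{LS,Mac} for examples. As we recall it, the argument
of~\cite{BEFL} is of this kind.

The proof below needs no sampling, no count of sign changes, no
information about where the roots of $f$ lie, and no perturbation. It
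uses the winding number of $f(z)/f(1/z)$. That quotient is a familiar
tool for polynomials with no roots in the disc, where the winding
number is known; see for instance~\cite{A}. The point here is that the
winding number never has to be computed, because it cancels when a
polynomial is paired with its reverse.

The proof is in Section~\ref{sec:cos}. Section~\ref{sec:other}, which
is not needed for the theorems, applies it to sine polynomials and
other phases.

\section{A cosine polynomial and its reverse}\label{sec:cos}

For a real vector $a=(a_0,\ldots,a_K)$ write
$\overline a=(a_K,\ldots,a_0)$ and
\begin{equation}
C_a(x)=\sum_{k=0}^K a_k\cos(kx).
\end{equation}
Let $N(F)$ be the number of distinct zeros of $F$ in $[0,2\pi)$.

\begin{proposition}\label{prop:main}
For every $a\ne0$ we have $N(C_a)+N(C_{\overline a})\ge 2K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pal}]
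Reversal preserves the event $a\ne0$, so conditionally on that event
$N(C_a)$ and $N(C_{\overline a})$ have equal means. By the
Proposition the two means add up to at least~$2K$.
\end{proof}

These means exist. Indeed $N(C_a)\le2K$ for $a\neq0$, and
$\{a:N(C_a)\ge n\}$ is a Borel set, being the union over $j$ of the
closed sets on which $C_a$ has $n$ zeros at mutual distances at least
$1/j$ modulo~$2\pi$.

\subsection{Proof of Proposition~\ref{prop:main}}

Recall that a loop on the unit circle can be written $e^{i\theta(x)}$
with $\theta$ continuous on $[0,2\pi]$, and that its winding number is
the integer $w=(\theta(2\pi)-\theta(0))/2\pi$. Such a loop equals $-1$
for at least $w$ values of $x\in[0,2\pi)$: if $w>0$, apply the
intermediate value theorem to the $w$ odd multiples of $\pi$ in
$[\theta(0),\theta(2\pi))$.

Put $f(z)=\sum_{k=0}^K a_kz^k$, and let
\begin{equation}
R(z)=\frac{f(z)}{f(1/z)},
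\end{equation}
reduced to lowest terms. On the unit circle $f(1/z)=\overline{f(z)}$.
So $|R|=1$ on the circle away from the finitely many roots of $f$, and
by continuity on the whole circle. For $z=e^{ix}$ we have
\begin{equation}\label{eqn:factor}
\begin{aligned}
2C_a(x)&=f(z)+f(1/z)
   &&=f(1/z)\,\bigl(R(z)+1\bigr),\\
2C_{\overline a}(x)&=z^Kf(1/z)+z^{-K}f(z)
   &&=z^{-K}f(z)\,\bigl(z^{2K}/R(z)+1\bigr).
\end{aligned}
\end{equation}
If the loop $R(z)=e^{i\theta(x)}$ has winding number $w$, then the loop
$z^{2K}/R(z)=e^{i(2Kx-\theta(x))}$ has winding number $2K-w$. Counting
their visits to $-1$ gives
\begin{equation}
N(C_a)\ge w \qquad\text{and}\qquad N(C_{\overline a})\ge 2K-w,
\end{equation}
and the Proposition follows by addition. \qed

\section{Sine polynomials and arbitrary phases}\label{sec:other}

For real $\varphi$ let
\begin{equation}
F_{\varphi,a}(x)=\sum_{k=0}^K a_k\cos(kx+\varphi).
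\end{equation}
For $a\ne0$ and any two phases $\varphi$ and $\psi$, the
identities~\eqref{eqn:factor} become
\begin{equation}
\begin{aligned}
2F_{\varphi,a}(x)&=e^{-i\varphi}f(1/z)\,
   \bigl(e^{2i\varphi}R(z)+1\bigr),\\
2F_{\psi,\overline a}(x)&=e^{-i\psi}z^{-K}f(z)\,
   \bigl(e^{2i\psi}z^{2K}/R(z)+1\bigr).
\end{aligned}
\end{equation}
Rotating a loop does not change its winding number. Hence, with the
convention $N(0)=\infty$,
\begin{equation}
N(F_{\varphi,a})+N(F_{\psi,\overline a})\ge 2K.
\end{equation}
The choice $\varphi=\psi=-\pi/2$ gives sine polynomials. The choice
$\varphi=\psi=-\arctan X$ gives, up to a nonzero constant factor, the
sums $\sum a_k(\cos(kx)+X\sin(kx))$. This recovers the remaining
inequalities of~\cite[Section~3]{CFI}.

\end{document}
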